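\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\inv}{^{-1}}
\newcommand{\an}{^{an}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\cs}{{\cal S}}
\newcommand{\cm}{{\cal M}}
\newcommand{\cp}{{\cal P}}
\newcommand{\cg}{{\cal G}}
\newcommand{\bg}{{\bf G}}
\newcommand{\bs}{{\bf S}}
\newcommand{\bt}{{\bf T}}
\newcommand{\bz}{{\bf Z}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\xbar}{\overline{X}}
\newcommand{\bbar}{\overline{\beta}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{Reduction maps from flag varieties to compactified Bruhat-Tits buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\small
Let $Y$ be any flag variety of a semisimple group over a non-archimedean
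local field. We construct a strong deformation retraction of the Berkovich
space $Y\an$ onto the compactified Bruhat-Tits building inside it, which is
equivariant for a prescribed compact subgroup. Then, for almost simple
groups, we determine all $Y$ admitting a retraction, or a deformation
retraction, which is equivariant for the whole group or merely for a lattice.

\centerline{{\bf 2020 MSC:} 20E42, 20G25, 14G22, 14M15}
\normalsize

\section*{Introduction}

Let $V$ be a finite-dimensional vector space over a non-archimedean local
field $K$. Werner \cite{we} compactified the building of $PGL(V)$ by the
homothety classes of seminorms on $V$. She proved that this space is
contractible, and that Drinfeld's reduction map extends to an equivariant
retraction of $\PP(V)\an$ onto it.

The embedding in $\PP(V)\an$ has a counterpart for every semisimple group
$\bg$ and every flag variety $Y$ of $\bg$. Extending Berkovich's work
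\cite{be1} on split groups, R\'emy, Thuillier and Werner \cite{rtw1},
\cite{rtw2} map the building $X$ to $Y\an$ and obtain its Satake
compactifications as the closures $\xbar(Y)$ of the images. As far as we know,
a reduction map defined on all of $Y\an$ has only been available for
projective space, see also \cite{bk}. On the stable locus there are maps to $X$
if all semistable points are stable, by work of van der Put and Voskuil
\cite{pv}, \cite{vo}. Shen and Zhao \cite{sz} obtained in this way continuous
retractions of the period domains in the Grassmannians $Gr(k,n)$ with $k$
prime to $n$. Drinfeld's domain even deforms onto $X$, see \cite{be2}.

Here we treat the whole of $Y\an$. We make no assumption on the characteristic
of $K$, the group need not be split, and $Y$ need not have a rational point.
Our first result, Theorem \ref{deform}, says that {\em $\xbar(Y)$ is always a
strong deformation retract of $Y\an$, equivariantly for any given compact
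subgroup of $\bg(K)$.}

The rest of the paper decides, for all isotropic almost $K$-simple groups,
when equivariance for $\bg(K)$ is possible. The answer is Theorem \ref{main}.
{\em In rank at least two, an equivariant retraction exists precisely if the
adjoint group is $PGL_n(D)$ for a central division $K$-algebra $D$ of degree
$d$, and $Y$ is, up to duality, a twisted variety of flags of dimensions
$1=i_1<\ldots<i_k\leq d$. In rank one it exists precisely if the Weyl group
acts freely on the components of the fixed locus of a maximal split torus.
An equivariant deformation retraction exists precisely for the Severi-Brauer
varieties of the groups $PGL_n(D)$ and of the non-split group of type $C_2$.}
The answer stays the same if one only asks for equivariance under a lattice.

For $PGL(V)$, this upgrades Werner's reduction map to an equivariant strong
deformation retraction, and it shows that no other flag variety of a split
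almost simple group has a reduction map. In higher rank we even determine when
there is any equivariant continuous map from $Y\an$ to any Satake
compactification (Theorem \ref{higher}). For instance, the retractions of
\cite{sz} have no extension of this kind if $1<k<n-1$.

\section{Notation and conventions}

Let $K$ be a non-archimedean local field with prime element $\pi$, let $\bg$ be
a connected semisimple $K$-group, and put $G=\bg(K)$. The building $X$ carries
an invariant CAT(0) metric. We fix a maximal split torus $\bs$ with root
system $\Phi$, Weyl group $W$ and apartment $A$, and write $N$ for its
normalizer in $G$. Rank always means $K$-rank. We choose an arbitrary point
$o\in A$ as origin and identify $A$ with $X_\ast(\bs)\otimes\R$ and, by the
metric, with $X^\ast(\bs)\otimes \R$. The stabilizer $H$ of $o$ in $G$ is
compact, and $X=HA$.

A {\em big field} is a complete, algebraically closed extension $L$ of $K$ with
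$|L^\times|=\R_{>0}$. Its valuation ring is $L^\circ$. We use the following
facts, see \cite{rtw1}, 1.3 and 2.1. The building $X$ embeds functorially in the
building over $L$, on which $\bg(L)$ acts transitively. There is a maximal
$K$-torus $\bt\supseteq\bs$ whose apartment over $L$ contains $A$, and
$\tau\in\bs(L)$ translates $A$ by the vector $x$ given by
$\mu(x)=\log|\mu(\tau)|$ for $\mu\in X^\ast(\bs)$. The stabilizer of $x\in X$
in $\bg(L)$ is $\cg_x(L^\circ)$ for a Chevalley model $\cg_x$. If $x\in A$, then
$\bt$ extends to a maximal torus of $\cg_x$. We let $K'/K$ be a finite Galois
extension splitting $\bt$.

A {\em flag variety} $Y$ is the $K$-variety of parabolic subgroups of $\bg$ of
some Galois-stable type. For $x\in X$, an orbit map $\bg_L\to Y_L$ sends the
Gauss point of $\cg_x$ to a point of $Y_L\an$, whose image in $Y\an$ is
denoted by $\vartheta(x)$. The map $\vartheta$ is continuous, $G$-equivariant,
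and compatible with projections between flag varieties and with field
extensions, see \cite{rtw1}, 2.4. Being canonical, it commutes with Galois
actions, so that $\vartheta(x)$ has only one preimage in $Y_{K'}\an$. We write
$\xbar(Y)$ for the closure of $\vartheta(X)$. Since $K$ has a countable dense
subfield, the compact space $Y\an$ is metrizable.

\section{Seminorms on the coordinate ring}

We embed $Y$ by a very ample power of its anticanonical bundle. Let
$R=\bigoplus R_m$ be the homogeneous coordinate ring, and $\widehat{Y}$ the cone
${\rm Spec}\,R$ without its vertex. Let $\cm$ be the set of functions
$\alpha(f)=|f(v)|$ on the homogeneous elements of $R$, where
$v\in\widehat{Y}(L)$ for some big field $L$. These are the restrictions of the
multiplicative seminorms not vanishing on all of $R_1$. We give $\cm$ the
topology of pointwise convergence and let $c>0$ act by
$(c\cdot\alpha)(f)=c^m\alpha(f)$ for $f\in R_m$. Then $Y\an=\cm/\R_{>0}$.
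Moreover, $\cm$ is the quotient of the analogous space $\cm'$ over $K'$ by the
Galois group.

We say that $f$ has weight $\mu$ for a torus if $f(\tau v)=\mu(\tau)f(v)$. A fixed
point in $Y$ has weight $\mu$ if the torus acts by $\mu$ on the line above it.
The $\bt$-fixed points $y_\nu\in Y(K')$ are indexed by their weights $\nu$, which
form the orbit $\La$ of a dominant weight $\lambda$ under the absolute Weyl
group. Up to a scalar there is one element $p_\nu\in R_1\otimes K'$ of weight
$\nu$. Its non-vanishing locus is the open cell $C_\nu$ around $y_\nu$, and
these cells cover $Y_{K'}$. The same holds on the special fibre of the model
of $Y_L$ given by $\cg_x$, for $x\in A$.

Let $\cp\subseteq A$ be the convex hull of the $\nu|_\bs$ for $\nu\in\La$. For
compatible orderings of the roots it is the convex hull of the $W$-orbit of
$\lambda|_\bs$. The weights of $\bs$ on $R_m$ lie in $m\cp$. For $x\in A$ we put
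\[ \sigma(x)=\max_{\mu\in\cp}\mu(x),\qquad
\cp(x)=\{\mu\in\cp:\mu(x)=\sigma(x)\}.\]
The sets $\cp(x)$ are the faces of $\cp$.

The following homotopy is of the kind introduced in \cite{be1}, chapter 6. We
need to let its centre vary. For $x\in X$ and $0\leq s\leq 1$ let $G_{x,s}$ be
the group of elements of $\cg_x(L^\circ)$ congruent to $1$ modulo
$\{c\in L:|c|\leq s\}$. If $\alpha\in\cm$ is given by $v\in\widehat{Y}(L)$, we put
\[ h_{x,s}(\alpha)(f)=\sup\{|f(gv)|:g\in G_{x,s}\}.\]

\begin{prop}\label{h}
This defines a continuous, $G$-equivariant map
$h:X\times[0,1]\times\cm\to\cm$ commuting with $\R_{>0}$. We have
\[\alpha=h_{x,0}(\alpha)\leq h_{x,s}(\alpha)\leq h_{x,1}(\alpha),\]
and $h_{x,1}(\alpha)$ represents $\vartheta(x)$.
\end{prop}

{\bf Proof: }Equivariance and the inequalities are clear. Since $X$ is a locally
finite union of translates of closed chambers in $A$, we may assume $x\in A$.
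Embed $K'$ in $L$. On the big cell of $\bg_{K'}$ we use coordinates $\xi_a$ on
the root groups, and a basis of $X^\ast(\bt)$ written as $1+\zeta_i$. There are
constants $c_a>0$ such that for $s<1$ the group $G_{x,s}$ is the polydisc
$|\xi_a|\leq s c_a e^{a(x)}$, $|\zeta_i|\leq s$. For $s=1$, these conditions
together with $|1+\zeta_i|=1$ describe the points reducing to the big cell of
the special fibre. That cell is dense, so they suffice to compute the supremum.

Up to a monomial in the $1+\zeta_i$, we can write $f(gv)$ as a finite sum
$\sum f_{kl}(v)\xi^k\zeta^l$ with $f_{kl}\in R_m\otimes K'$. Hence
\[ h_{x,s}(\alpha)(f)=\max_{k,l}\;|f_{kl}(v)|\,s^{|k|+|l|}
\prod_a (c_ae^{a(x)})^{k_a}.\]
This is multiplicative in $f$ and depends continuously on $x$, on $s$ and on the
point of $\cm'$ given by $v$. The definition of $h$ does not involve the
embedding of $K'$, so that the map descends to $\cm$. The last assertion
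restates the definition of $\vartheta$.\qed

Fix a big field $L_0$ and $v_0\in\widehat{Y}(L_0)$. For $x=go\in X$ with
$g\in\bg(L_0)$ we put
\[\beta_x(f)=\sup\{|f(gkv_0)|:k\in G_{o,1}\}.\]
Then $x\mapsto\beta_x$ is a $G$-equivariant lift of $\vartheta$ to $\cm$. We
also write $\beta_x$ for its unique preimage in $\cm'$. Let $f=\sum f_\mu$ be the
decomposition into weight vectors for $\bs$. Since $G_{o,1}$ contains
$\bs(L_0^\circ)$ and the residue field of $L_0$ is infinite, we have
\begin{equation}\label{beta}
\beta_x(f)=\max_\mu\; e^{\mu(x)}\beta_o(f_\mu)\quad\mbox{for }x\in A.
\end{equation}
In particular $\beta_x$ is continuous in $x$. Hence the equation
\[h_{x,1}(\alpha)=e^{b_\alpha(x)}\cdot\beta_x\]
defines a continuous function $b_\alpha(x)$ on $\cm\times X$. It satisfies
$b_{g\alpha}(gx)=b_\alpha(x)$ and $b_{c\cdot\alpha}=b_\alpha+\log c$. This is
the Kempf-Ness function of the lattices used in \cite{vo}.

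\begin{prop}\label{b}
Let $\alpha$ be given by a point $v$ above $y\in Y(L)$. For $x\in A$ we have
\begin{equation}\label{bform}
b_\alpha(x)=\max_{\nu\in\La}\Big(\log\frac{|p_\nu(v)|}{\beta_o(p_\nu)}-\nu(x)\Big).
\end{equation}
The maximum is attained at $\nu$ iff the reduction of $y$ with respect to
$\cg_x$ lies in $C_\nu$. The functions $b_\alpha$ are convex and uniformly
Lipschitz on $X$, and $b_{\beta_u}(x)=\sigma(u-x)$ for $u,x\in A$.
\end{prop}

{\bf Proof: }We may assume $L\supseteq L_0$. As $G_{x,1}$ is transitive on
$Y(L)$, the orbit $G_{x,1}v$ is a scalar multiple of the orbit defining
$\beta_x$, and the scalar has absolute value $e^{b_\alpha(x)}$. Thus the
supremum of $|p_\nu|$ on $G_{x,1}v$ is $e^{b_\alpha(x)+\nu(x)}\beta_o(p_\nu)$.
A suitable multiple of $p_\nu$ reduces to the section defining $C_\nu$ on the
special fibre. Hence this supremum is attained at $v$ iff the reduction of $y$
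lies in $C_\nu$. The cells cover the special fibre, which gives (\ref{bform}).
Every geodesic segment lies in a translate of $A$, so that convexity and the
Lipschitz bound follow. For $\alpha=\beta_u$ we have
$|p_\nu(v)|=e^{\nu(u)}\beta_o(p_\nu)$, which gives the last formula.\qed

\section{The closure of one apartment}

We start with a property of the polytope $\cp$.

\begin{lem}\label{poly}
If $w\in A$ and $p\in\cp(w)$, then $\cp(p)\subseteq\cp(w)$.
\end{lem}

{\bf Proof: }Recall that a vector $q$ maximizes the scalar product with $q'$ on
the orbit $Wq$ iff $q$ and $q'$ lie in a common closed Weyl chamber. In
particular, the vertices of $\cp(p)$ form a single orbit under the stabilizer
$W_p$. Let $F=\cp(w')$ be the smallest face containing $p$. It is stable under
$W_p$ and contained in $\cp(w)$. Since $Wp\subseteq\cp$, the vectors $p$ and
$w'$ lie in a common closed chamber. The vertex of $\cp$ in this chamber belongs
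to $F$ and to $\cp(p)$. Hence all vertices of $\cp(p)$ lie in $F$.\qed

For $u\in A$ put $\bbar_u=e^{-\sigma(u)}\cdot\beta_u$. This point lies in the
set $\cm_o=\{\alpha:b_\alpha(o)=0\}$, which maps homeomorphically onto $Y\an$.
Let $f\in R_m$ with $m\geq 1$, and now write $f_\mu$ for its component of weight
$m\mu$. Then (\ref{beta}) reads
\begin{equation}\label{bbar}
\bbar_u(f)=\max_{\mu\in\cp}\; e^{m(\mu(u)-\sigma(u))}\beta_o(f_\mu).
\end{equation}
The next result provides centres $x$ for which $h_{x,s}$ hardly moves $\bbar_u$.

\begin{prop}\label{estimate}
For every such $f$ there is a constant $c>0$ with the following property.
If $u\in A$ and $t\geq 1$, and if $x$ minimizes $\sigma(u-x)+|x|^2/2t$ on $A$,
then for all $s\in[0,1]$
\[\bbar_u(f)\leq h_{x,s}(\bbar_u)(f)\leq\max\{\bbar_u(f),\,e^{-ct}\beta_o(f)\}.\]
\end{prop}

{\bf Proof: }Put $w=u-x$ and $p=x/t$. The subdifferential of $\sigma$ at $w$ is
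the face $F=\cp(w)$, so that minimality means $p\in F$. By Lemma \ref{poly} we
have $\cp(x)=\cp(p)\subseteq F$, whence $\sigma(u)=\sigma(x)+\sigma(w)$.
Therefore Proposition \ref{b} gives
\[h_{x,1}(\bbar_u)=e^{\sigma(w)-\sigma(u)}\cdot\beta_x=\bbar_x,\]
and it remains to bound the terms of $\bbar_x(f)$ in (\ref{bbar}).

If $\mu\in F$, then $\mu(x)-\sigma(x)=\mu(u)-\sigma(u)$, and the term equals the
corresponding term of $\bbar_u(f)$. If $\mu\notin F$, then Lemma \ref{poly}
shows that the continuous function $\sigma-\mu$ is positive on the compact set
$F$. If $c(\mu,F)$ is its minimum, then $\mu(x)-\sigma(x)\leq -t\,c(\mu,F)$.
Only finitely many pairs $(\mu,F)$ occur, and $\beta_o(f_\mu)\leq\beta_o(f)$.\qed

We also need the kernels of the seminorms in $\xbar(Y)$. For a face $F$ of
$\cp$, let $J_F\subseteq R_1$ be the sum of the weight spaces with weight outside
$F$.

\begin{prop}\label{kernel}
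If the kernel of $z\in\xbar(Y)$ in $R_1$ is stable under $\bs$, then it equals
$J_F$ for some face $F$.
\end{prop}

{\bf Proof: }As $X=HA$ with $H$ compact, $z$ is represented by
$g(\lim\bbar_{u_k})$ with $g\in H$ and $u_k\in A$. The affine functions
$\mu\mapsto\mu(u_k)-\sigma(u_k)$ are non-positive on $\cp$, so that the points
where they remain bounded form a face $F$. By (\ref{bbar}), $F$ is non-empty and
the kernel of $z$ is $gJ_F$.

Write $F=\cp(\chi)$ for a cocharacter $\chi$. Then $J_F$ is a step of the
filtration defined by $\chi$. Hence its stabilizer in $G$ contains the rational
points of a parabolic subgroup containing $\bs$, and so it is itself of the form
${\bf Q}(K)$ for a parabolic $K$-subgroup ${\bf Q}\supseteq\bs$
(see \cite{bo}, \S 21). By assumption, $g\inv\bs g\subseteq{\bf Q}$. Maximal
split tori of ${\bf Q}$ are conjugate under ${\bf Q}(K)$, so that
$g\in N{\bf Q}(K)$. Thus $gJ_F=J_{wF}$ for some $w\in W$.\qed

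\section{Deformation onto the whole compactified building}

For $y\in Y\an$ we put $b_y=b_\alpha$, where $\alpha\in\cm_o$ represents $y$.
For $t\geq1$ the function
\[x\longmapsto b_y(x)+\dist(o,x)^2/2t\]
on $X$ is strictly convex and proper by Proposition \ref{b}. Let $\rho_t(y)$ be
its unique minimum point, i.e.\ the proximal point in the sense of Moreau. Its
distance from $o$ is at most a constant times $t$. As closed balls in $X$ are
compact, uniqueness implies that $\rho_t(y)$ is continuous in $(t,y)$ and
$H$-equivariant.

\begin{thm}\label{deform}
Let $\bg$ be any semisimple group and $Y$ any flag variety of $\bg$. For every
compact subgroup of $G$ there is a strong deformation retraction of $Y\an$ onto
$\xbar(Y)$ which is equivariant for this subgroup.
\end{thm}

{\bf Proof: }A compact subgroup fixes a point of $X$, so that we may assume it is
contained in $H$. Choose an $H$-invariant metric $\delta$ on $Y\an$, and put
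\[E(t,y)=\max_{0\leq s\leq1}\delta\big(h_{\rho_t(y),s}(y),y\big),\qquad
E(t)=\max_{z\in\xbar(Y)}E(t,z).\]

{\bf Claim: }$E(t)\to0$ for $t\to\infty$.

By density and $H$-invariance, $E(t)$ is the supremum of $E(t,\vartheta(u))$ for
$u\in A$. Consider the retraction $X\to A$ centred at a chamber of $A$ whose
closure contains $u$. It moves each point by an element of $G$ fixing $u$, hence
it preserves $b_{\beta_u}$. It does not increase the distance to $o$. Therefore
$\rho_t(\vartheta(u))$ lies in $A$, and it is the point $x$ of Proposition
\ref{estimate}. Now take sequences $t_k\to\infty$, $u_k\in A$ and
$s_k\in[0,1]$, and put $x_k=\rho_{t_k}(\vartheta(u_k))$. Along a subsequence,
$\bbar_{u_k}$ converges in the compact set $\cm_o$. By Proposition
\ref{estimate}, $h_{x_k,s_k}(\bbar_{u_k})$ has the same limit. This proves the
claim.

By uniform continuity there are numbers $\delta_1>\delta_2>\ldots$ tending to
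zero such that
\[E(t,y)\leq E(t)+1/k,\quad\mbox{if }1\leq t\leq k+1\mbox{ and }
\delta(y,\xbar(Y))\leq\delta_k.\]
Choose a continuous, non-increasing function $\psi:(0,\infty)\to[1,\infty)$ with
$\psi(\delta_k)=k$. For $y\notin\xbar(Y)$ put $t(y)=\psi(\delta(y,\xbar(Y)))$
and $x(y)=\rho_{t(y)}(y)$. We define
\[r_s(y)=\left\{\begin{array}{ll}
h_{x(y),s}(y),&\mbox{ if }y\notin\xbar(Y),\\
y,&\mbox{ if }y\in\xbar(Y).\end{array}\right.\]
This is $H$-equivariant, and continuous in $(s,y)$ for $y\notin\xbar(Y)$. If
$\delta_{k+1}\leq\delta(y,\xbar(Y))\leq\delta_k$, then $k\leq t(y)\leq k+1$, and so
\[\delta(r_s(y),y)\leq\sup_{t\geq k}E(t)+1/k.\]
By the claim, $r_s(y)$ is continuous everywhere. Finally, $r_0$ is the identity,
and $r_1(y)=\vartheta(x(y))$ for $y\notin\xbar(Y)$.\qed

The proof also identifies $\xbar(Y)$ with a horofunction compactification. Such
descriptions are known for symmetric spaces \cite{kl}, \cite{hsww}, see also
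\cite{cks}. We only need the following consequence, which can also be extracted
from \cite{rtw1}, Appendix C.

\begin{prop}\label{compare}
If the polytopes of $Y$ and $Y'$ differ by a positive factor, then
$\vartheta(u)\mapsto\vartheta(u)$ extends to a $G$-equivariant homeomorphism
$\xbar(Y)\to\xbar(Y')$. If $\bg$ is almost $K$-simple of rank one and
$\dim Y>0$, then $\xbar(Y)$ is the compactification of the tree $X$ by its ends.
\end{prop}

{\bf Proof: }By the claim above, every $z\in\xbar(Y)$ is the limit of
$\vartheta(\rho_t(z))$, hence it is determined by $b_z$. Therefore $\xbar(Y)$ is
homeomorphic to the closure of $\{b_{\vartheta(u)}:u\in X\}$ for pointwise
convergence. Any two points lie in an apartment, so that by Proposition \ref{b}
these functions depend only on $\cp$, and they scale with $\cp$. In the rank one
case $\cp\neq\{0\}$, as $\bs$ acts non-trivially on $Y$. Thus $b_{\vartheta(u)}$
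is a fixed positive multiple of $\dist(u,\cdot)-\dist(u,o)$, and the limits at
infinity are the Busemann functions of the ends.\qed

\section{Seminorms over a division algebra}

Let $D$ be a central division algebra over $K$ of degree $d\geq1$, let $M$ be a
right $D$-vector space of dimension $n\geq2$, and let
$\bg=\underline{PGL}_D(M)$. We take for $K'$ an unramified subfield of $D$ of
degree $d$, and choose a prime element $\varpi$ of $D$ which normalizes $K'$ and
satisfies $\varpi^d=\pi$. Let $V$ be $M$, regarded as a $K'$-vector space. Then
$\bg_{K'}=\underline{PGL}(V)$, and the Galois action is induced by the semilinear
map $m\mapsto m\varpi$.

For a non-empty set $I\subseteq\{1,\ldots,nd-1\}$ let $Y_I$ be the flag variety
which over $K'$ classifies flags of subspaces of $V^\ast$ with dimensions in $I$.
Thus $Y_{\{1\}}$ is a Severi-Brauer variety, and it becomes
$\PP(V)={\rm Proj}\,{\rm Sym}\,V$ over $K'$. Let $\eps_1,\ldots,\eps_n\in A$ be
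the weights of the split torus of $\underline{SL}_D(M)$ on $V^\ast$. Each has
multiplicity $d$. The $i$-th fundamental weight restricts to the sum of the first
$i$ of them, counted with multiplicity. Hence $\lambda|_\bs$ is a multiple of
$\eps_1$ if $I\subseteq\{1,\ldots,d\}$, and for $n\geq3$ only in this case.

We recall the results of \cite{we}, sections 4--6, over $K'$. The space $\cs$ of
homothety classes of non-zero seminorms on $V$ is a compactification of the
building of $PGL(V)$. Given a lattice in $V$, every seminorm $\gamma$ is
canonical for some basis $w_i$ of this lattice, i.e.
$\gamma(\sum c_iw_i)=\max|c_i|\gamma(w_i)$. The formula
\[j(\gamma)\Big(\sum c_kw^k\Big)=\max_k|c_k|\prod_i\gamma(w_i)^{k_i}\]
defines a closed embedding $j:\cs\to\PP(V)\an$. It extends $\vartheta$, see
\cite{rtw2}, section 3.

Let $\cs_D\subseteq\cs$ be the space of classes of $D$-seminorms, i.e.\ of those
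$\gamma$ satisfying $\gamma(mc)=|c|\gamma(m)$ for all $c\in D$. It suffices to
demand this for $c=\varpi$, so that $\cs_D$ is the set of Galois fixed points in
$\cs$. By unramified descent, $X$ is the set of classes of $D$-norms, cf.\
\cite{brti}. It is dense in $\cs_D$, since $\max\{\gamma,c\gamma_0\}$ tends to
$\gamma$ for $c\to0$, where $\gamma_0$ is a fixed $D$-norm. As $j(\cs_D)$
consists of Galois fixed points, $j$ induces a homeomorphism
\[j:\cs_D\longrightarrow\xbar(Y_{\{1\}}).\]
Conversely, a multiplicative seminorm $\alpha$ on ${\rm Sym}\,V$ which is
non-zero on $V$ gives the $D$-seminorm
\[\gamma_\alpha(m)=\max_{0\leq i<d}|\varpi|^{-i}\alpha(m\varpi^i).\]
Its class is unchanged by scaling and by Galois conjugation of $\alpha$. We obtain
a continuous, $G$-equivariant map $r:Y_{\{1\}}\an\to\cs_D$ with
$r\circ j={\rm id}$. For $D=K$ it is Werner's reduction map.

\begin{thm}\label{sb}
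There is a $G$-equivariant homotopy from the identity of $Y_{\{1\}}\an$ to
$j\circ r$ which fixes $\xbar(Y_{\{1\}})$ pointwise.
\end{thm}

{\bf Proof: }Let $\alpha$ be given by $v\in{\rm Hom}_{K'}(V,L)$, and put
\[\alpha_s(f)=\sup\{|f(v+\xi)|:\xi\in{\rm Hom}_{K'}(V,L),\
|\xi(m)|\leq s\gamma_\alpha(m)\mbox{ for all }m\}.\]
If $w_i$ is a canonical basis for $\gamma_\alpha$, and if $\partial_kf$ are the
Taylor coefficients of $f$ with respect to it, then
\begin{equation}\label{taylor}
\alpha_s(f)=\max_k\;\alpha(\partial_kf)\,s^{|k|}\prod_i\gamma_\alpha(w_i)^{k_i}.
\end{equation}
So $\alpha_s$ is a multiplicative seminorm depending neither on $v$ nor on the
basis. The construction commutes with scaling, with $GL_D(M)$ and with the Galois
action. Hence it descends to $Y_{\{1\}}\an$.

We have $\alpha_0=\alpha$. Since $|v(m)|\leq\gamma_\alpha(m)$, the polydisc of
all $v+\xi$ for $s=1$ is centred at $0$, so that $\alpha_1=j(\gamma_\alpha)$. If
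$\alpha=j(\gamma)$ for a $D$-seminorm $\gamma$, then
$\alpha\leq\alpha_s\leq\alpha_1=\alpha$.

To check continuity, take a convergent sequence of pairs $(\alpha,s)$. We choose
the canonical bases among the bases of a fixed lattice, so that every subsequence
has a further subsequence along which they converge. In each degree the map
$(\alpha,f)\mapsto\alpha(f)$ is jointly continuous. Hence the limit basis is
canonical for the limit seminorm, and (\ref{taylor}) passes to the limit.\qed

If $n=d=2$, then $\bg$ contains the non-split adjoint group $\bg'$ of type $C_2$,
which becomes $\underline{PGSp}(V)$ over $K'$. The variety $Y_{\{1\}}$ is also a
flag variety of $\bg'$.

\begin{prop}\label{more}
i) If $1\in I$ and $I'\subseteq\{1,\ldots,d\}$, there is a continuous,
$G$-equivariant map $Y_I\an\to\xbar(Y_{I'})$ sending $\vartheta(x)$ to
$\vartheta(x)$. For $I=I'$ it is a retraction.

ii) For $n=d=2$ there is a $\bg'(K)$-equivariant strong deformation retraction of
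$Y_{\{1\}}\an$ onto the compactified building of $\bg'$.
\end{prop}

{\bf Proof: }i) Compose the projection to $Y_{\{1\}}\an$ with $j\circ r$ and with
the homeomorphism of Proposition \ref{compare}.

ii) The symplectic group of a self-dual lattice is transitive on its primitive
vectors. Hence over $K'$ the map $\vartheta$ for $\bg'$ takes values of the form
$j(\gamma)$, where $\gamma$ is a norm which is canonical for a symplectic basis.
By Galois invariance, the building of $\bg'$ over $K$ is mapped onto a connected
subset of the tree $X$ of $\bg$. Let $X'$ be its closure in $X$. By Theorem
\ref{sb}, it suffices to deform the compactified tree $\xbar(Y_{\{1\}})$ onto the
closure of the subtree $X'$. For $t$ running from $\infty$ to $0$, move each point
outside this closure along its geodesic to $X'$ until its distance from $X'$ is at
most $t$.\qed

\section{The reduction map in rank one}

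In this section $\bg$ is almost $K$-simple of rank one, and $\dim Y>0$. We orient
$A$ by a generator $\chi$ of $X_\ast(\bs)$, and consider the condition
\[(\ast)\qquad\mbox{no connected component of the $K$-scheme $Y^\bs$ is stable
under $N$.}\]
Let $W_0$ be the absolute Weyl group of the centralizer $\bz$ of $\bs$. Over an
algebraically closed field, the components of $Y^\bs$ are the $\bz$-orbits of the
points $y_\nu$, and they correspond to the $W_0$-orbits in $\La$. This also holds
on the special fibres of our models. The components over $K$ correspond to the
orbits in $\La$ of the group generated by $W_0$ and ${\rm Gal}(K'/K)$. We call
these orbits {\em classes}. The number $\nu(\chi)$ is constant on each class. The
non-trivial element of $W$ acts on the classes like an element $w$ of the absolute
Weyl group with $w\chi=-\chi$.

If $(\ast)$ holds, we can therefore split $\La$ into two disjoint unions of
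classes $\La_+$ and $\La_-=w\La_+$ such that $\nu(\chi)\geq0$ on $\La_+$. This
resembles the balanced thickenings of \cite{klp}. As in \cite{vo} and \cite{sz},
we first map to one apartment and then glue.

\begin{thm}\label{rankone}
If $(\ast)$ holds, there is a $G$-equivariant retraction $r:Y\an\to\xbar(Y)$.
\end{thm}

{\bf Proof: }For $x\in A$ and $y\in Y(L)$, let $\La(x,y)$ be the set of all $\nu$
attaining the maximum in (\ref{bform}). Let $\tilde{y}$ be the reduction of $y$
with respect to $\cg_x$, and put $\tilde{y}_0=\lim_{c\to0}\chi(c)\tilde{y}$. By
Proposition \ref{b}, the elements of $\La(x,y)$ with minimal value $\nu(\chi)$
are exactly those $\nu$ with $\tilde{y}_0\in C_\nu$. For them, $y_\nu$ lies in the
closure of the $\bt$-orbit of $\tilde{y}_0$. Hence they all belong to the class of
the component containing $\tilde{y}_0$, which we call the lowest class of
$\La(x,y)$. Since $\La_+$ contains all $\nu$ with $\nu(\chi)>0$, we have
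$\La(x,y)\subseteq\La_+$ iff the lowest class is contained in $\La_+$.

Let $b^\pm(x)$ be the maximum in (\ref{bform}) taken over $\La_\pm$ only. Then
$b^+$ is non-increasing and $b^-$ is non-decreasing. If they agreed at two points,
both would be constant in between. At an intermediate point $x$, the set
$\La(x,y)$ would then consist of weights with $\nu(\chi)=0$, and so lie in a
single class, although it meets both $\La_+$ and $\La_-$. Hence there is a unique
point $r_A(y)\in A\cup\{\pm\infty\}$ such that
\[x<r_A(y)\Leftrightarrow\La(x,y)\subseteq\La_+,\qquad
x>r_A(y)\Leftrightarrow\La(x,y)\subseteq\La_-.\]
As $\La_\pm$ and $\beta_o$ are Galois invariant, $r_A$ is defined on $Y\an$, and
for fixed $x$ both conditions are open.

By a direction we mean the germ of a segment issuing from a point of $X$.

{\bf Claim: }Let $\eta$ be a direction in $A$, and let $g\in G$ be such that
$g\eta$ lies in $A$. Then $\eta$ points to $r_A(y)$ iff $g\eta$ points to
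$r_A(gy)$.

On $Y(L)$, the map $r_A$ is equivariant for $\bs(L)$ and for a representative of
$w$ in $\cg_o(L^\circ)$. The group they generate is transitive on the directions
in $A$. Hence it suffices to treat an element $g\in\bg(L)$ which fixes a segment
$[o,c\chi]$ with $c>0$. The reduction of $g$ in the special fibre of $\cg_o$ then
lies in the parabolic subgroup of all $\tilde{g}$ for which
$\lim_{c\to0}\chi(c)\tilde{g}\chi(c)\inv$ exists. This limit lies in the connected
centralizer of $\chi$. Therefore $\La(o,y)$ and $\La(o,gy)$ have the same lowest
class, and the claim follows.

Fix $y\in Y\an$. We call a direction $\eta$ in $X$ positive if $g\eta$ points to
$r_A(gy)$ for one, and hence for every, $g\in G$ moving $\eta$ into $A$. In each
apartment, the positive directions are exactly those pointing to a certain point
or end. The apartments are all the lines in the tree $X$. In particular, at most
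one direction at each point is positive.

If there is no positive direction at some point $x$, we put $r(y)=x$. Otherwise,
following the positive directions from a vertex, we run through an infinite
sequence of edges without turning back, and we let $r(y)$ be the end of this ray.
In both cases every direction lies in an apartment whose closure contains $r(y)$,
and $r(y)$ is the distinguished point or end of that apartment. Hence a direction
is positive iff it points to $r(y)$. This property characterizes $r(y)$, so that
$r$ is $G$-equivariant.

By Proposition \ref{compare} we may regard $r$ as a map to $\xbar(Y)$. For a
direction $\eta$, consider the set of points and ends to which $\eta$ points.
These sets form a subbasis of the topology, and their preimages under $r$ are
translates of the open sets found above. Hence $r$ is continuous. If $x\in A$ and
$y=\vartheta(x)$, then $\La(x,y)=\La$, so that $r_A(y)=x$. By equivariance, no
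direction at any $x\in X$ is positive for $\vartheta(x)$. Thus $r$ is the identity
on $\vartheta(X)$, and hence on its closure.\qed

By the classification in \cite{ti}, section 4, the absolutely simple adjoint
groups of rank one are the groups $\underline{PGL}_D(M)$ with $n=2$, and groups of
the types in the following table. For the latter, $\chi$ is proportional to the
coroot of the indicated absolute root $a_0$.
\[\begin{array}{c|c|c|c}
\mbox{type}&{}^2A_2&{}^2A_3&C_2,\ C_3,\ {}^2D_4,\ D_5\\ \hline
a_0&e_1-e_3&e_1-e_4&e_1+e_2
\end{array}\]

\begin{prop}\label{list}
For $\underline{PGL}_D(M)$ with $n=2$, the variety $Y_I$ satisfies $(\ast)$ iff
$I$ contains an odd number. For the groups in the table, $(\ast)$ holds iff $Y$ is
the variety of Borel subgroups, or the type is $C_2$ or $C_3$ and the long simple
root is the only simple root of the Levi subgroup belonging to $Y$.
\end{prop}

{\bf Proof: }The components of $Y_I^\bs$ are given by the dimensions
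$(k_i,i-k_i)$ of the two weight spaces in the $i$-dimensional subspace, for
$i\in I$. The Weyl group exchanges the two entries, whence the first assertion. In
the other cases we can take for $w$ the reflection in $a_0$. So a class is stable
iff its elements vanish on $\chi$. Such a class exists iff $\lambda$ is orthogonal
to a root of the same length as $a_0$.\qed

This agrees with the rank one part of Voskuil's list of flag varieties having an
ample bundle for which all semistable points are stable, see \cite{vo},
Theorem 1.11. For Weil restrictions, $(\ast)$ is weaker than that property. Let
$Y={\rm Res}_{K_1/K}\PP^1$ for a finite separable extension $K_1/K$. The classes
are the Galois orbits of sets of embeddings of $K_1$, and $w$ takes complements.
So $(\ast)$ says that every Galois element has a cycle of odd length on the
embeddings. This holds in odd degree and fails in degree two. It also holds for a
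sextic subfield of an $A_4$-extension, although $Y$ then has fixed points of
weight zero for every ample bundle defined over $K$.

\section{The reduction map for arbitrary flag varieties}

From now on $\bg$ is almost $K$-simple and isotropic, and $Y$, $Y'$ are flag
varieties of positive dimension with polytopes $\cp$, $\cp'$. Let $\Gamma$ be a
closed subgroup of $G$ such that $\Gamma\backslash G$ has a finite invariant
measure, for example $G$ itself or a lattice. We study continuous,
$\Gamma$-equivariant maps
\[\varphi:Y\an\longrightarrow\xbar(Y').\]
Let $G^+\subseteq G$ be the image of the rational points of the simply connected
cover. We use the Mautner phenomenon: in a unitary representation of $G$, a vector
fixed by $\chi(\pi)$ for a non-trivial $K$-cocharacter $\chi$ is fixed by $G^+$,
see \cite{ma}, I.2.3 and II.3.

\begin{lem}\label{mautner}
Let $\bs'\neq1$ be a subtorus of $\bs$, and let $y\in(Y^{\bs'})\an$. Then
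$\varphi(y)$ lies in $((Y')^{\bs'})\an$, and $\varphi(gy)=g\varphi(y)$ for all
$g\in G^+$.
\end{lem}

{\bf Proof: }Let $\chi$ be a non-trivial cocharacter of $\bs'$, and
$\tau=\chi(\pi)$. For every $z\in(Y')\an$, the sequence $\tau^{-k}z$ converges to a
point of $((Y')^\chi)\an$, as one sees on a representative in $Y'(L)$. The
continuous map $u(\Gamma g)=g\inv\varphi(gy)$ on $\Gamma\backslash G$ satisfies
$u(\Gamma g\tau)=\tau\inv u(\Gamma g)$. By Poincar\'e recurrence, for almost all
$\Gamma g$ a subsequence of $\tau^{-k}u(\Gamma g)$ converges to $u(\Gamma g)$.
Hence $u$ takes its values in the closed set $((Y')^\chi)\an$ almost everywhere,
and so everywhere. As $\chi$ was arbitrary, this gives the first assertion. It also
shows that $u$ is invariant under $\tau$. Composing $u$ with continuous functions
on $(Y')\an$ we get $\tau$-fixed vectors in $L^2(\Gamma\backslash G)$. Hence $u$ is
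invariant under $G^+$.\qed

Apart from continuity, this lemma is all we shall use about $\varphi$. In deriving
necessary conditions we may therefore replace $\bg$ by its simply connected cover.
For $y\in(Y^\bs)\an$ let $\mu(y)$ be the weight of the fixed point $\varphi(y)$.
The function $\mu(y)$ is $N$-equivariant and locally constant. Hence it is constant
on the analytification of each connected component of $Y^\bs$.

\begin{lem}\label{face}
For $y\in(Y^\bs)\an$ and every subset $\Psi\subseteq\Phi$, the set
$\cp'\cap(\mu(y)+\R\Psi)$ is a face of $\cp'$. In particular, $\mu(y)$ is a vertex.
\end{lem}

{\bf Proof: }We may assume that $y$ is the image of some $y_\nu$. Let $\bs'$ be the
largest subtorus of $\bs$ killed by $\Psi$, and $\bz'$ its centralizer. If $\bs'=1$
there is nothing to show. The orbit $\bz'_{K'}y_\nu$ is a flag variety of
$\bz'_{K'}$ on which $\bs'$ acts trivially. Its analytification is connected and
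contains a Gauss point, whose stabilizer in $\bz'(K')$ is open. Project this point
to $Y\an$, and let $z$ be its image under $\varphi$. By Lemma \ref{mautner}, $z$ is
fixed by an open subgroup of $\bz'(K)$, and it is fixed by $\bs'$ with weight
$\mu(y)|_{\bs'}$.

Open subgroups are Zariski dense, so that the kernel of $z$ in degree one is stable
under $\bz'$. By Proposition \ref{kernel} it equals $J_F$ for a face $F$ of $\cp'$,
and $F$ is stable under the reflections in $\Psi$. Functions whose $\bs'$-weight
differs from that of $z$ vanish at $z$, whence $F\subseteq\mu(y)+\R\Psi$. Write
$F=\cp'(x)$. Averaging over the group generated by the reflections in $\Psi$, we
may assume that $x$ is orthogonal to $\Psi$. Then $x$ is constant on
$\mu(y)+\R\Psi$, so that $F$ is the whole intersection with $\cp'$.\qed

In the following statements we are free to choose the identification of the
adjoint group with $\underline{PGL}_D(M)$. Replacing $M$ by its dual, a vector
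space over the opposite algebra, replaces $I$ by $\{nd-i:i\in I\}$.

\begin{thm}\label{higher}
Let $\bg$ have rank at least two. A continuous, $\Gamma$-equivariant map
$Y\an\to\xbar(Y')$ exists iff the adjoint group can be identified with
$\underline{PGL}_D(M)$, for a central division $K$-algebra $D$ of degree $d$, so
that $Y=Y_I$ with $1\in I$, and $Y'=Y_{I'}$ with $I'\subseteq\{1,\ldots,d\}$.
\end{thm}

{\bf Proof: }The condition is sufficient by Proposition \ref{more}. Assume
conversely that $\varphi$ exists.

We first determine $\Phi$. Fix $\mu=\mu(y)$. It is a vertex of $\cp'$, so that it is
non-zero, and we may assume that it is dominant. Let $\Psi$ be the set of
indivisible roots $a$ with $(a,\mu)>0$. We show that $\Psi$ is linearly independent.
Otherwise take a relation with minimal support,
\[\sum_{a\in\Psi_1}c_aa=\sum_{a\in\Psi_2}c_aa,\qquad c_a>0,\quad
\Psi_1\cap\Psi_2=\emptyset.\]
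Pairing with $\mu$ shows that both sets are non-empty. After scaling the relation
down, $\mu-\sum_{a\in\Psi_2}c_aa$ is a convex combination, with positive
coefficients, of $\mu$ and its reflections $s_a\mu$ for $a\in\Psi_2$. It lies in the
face $\cp'\cap(\mu+\R\Psi_1)$. Hence so do these $s_a\mu$, which means
$\Psi_2\subseteq\R\Psi_1$. By minimality $\Psi_2$ has only one element, and by
symmetry so has $\Psi_1$. This is impossible for indivisible roots.

Thus $\Psi$ has at most $l$ elements, where $l$ is the rank. Let $a_1\in\Psi$ be
simple. For each connected subset of the Dynkin diagram containing $a_1$, the sum of
its elements is a root in $\Psi$. The paths starting at $a_1$ already give $l$ such
roots, so that there are no others. Hence the diagram is a path starting at $a_1$,
no other simple root lies in $\Psi$, and the highest indivisible root has all
coefficients equal to one. Therefore $\Phi$ is of type $A_{n-1}$ with $n\geq3$, and
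$\mu$ is a multiple of the fundamental weight at one end of the diagram.

By the classification (\cite{ti}, section 4), the simply connected group is
${\rm Res}_{K_1/K}\underline{SL}_D(M)$, where $K_1/K$ is finite separable, $D$ is a
central division $K_1$-algebra of some degree $d$, and $\dim_DM=n$. Passing to the
dual of $M$ if necessary, we may assume that the vertices of $\cp'$ are
$c\eps_1,\ldots,c\eps_n$ with $c>0$.

Compose $\varphi$ with the projection from the variety $Y_0$ of Borel subgroups. A
point of $Y_0(\overline{K})$ is a family of complete flags in $nd$-dimensional
spaces, indexed by the $K$-embeddings $\iota:K_1\to\overline{K}$. Let $\Omega$ be
the set of pairs $(\iota,k)$ with $1\leq k\leq nd$. The pairs with given $\iota$
form a row, and a {\em block} is a subset having $d$ elements in each row. An
$\bs$-fixed point $y\in Y_0(\overline{K})$ gives a partition of $\Omega$ into blocks
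$B_1,\ldots,B_n$, where $(\iota,k)\in B_i$ iff $\bs$ acts by $\eps_i$ on the $k$-th
graded piece of the flag with index $\iota$. Every such partition occurs.

Let $\bs_i$ be the one-dimensional subtorus on which all $\eps_{i'}$ with $i'\neq i$
agree. Two points with the same block $B_i$ lie in the same geometric component of
$Y_0^{\bs_i}$. By Lemma \ref{mautner}, their values $\mu(y)$ agree on $\bs_i$.
Hence the validity of $\mu(y)=c\eps_i$ depends only on $i$ and $B_i$, and by
$N$-equivariance only on $B_i$. Put $\omega(B_i)=1$ if it holds, and
$\omega(B_i)=0$ otherwise. Then $\sum_i\omega(B_i)=1$ for every partition of
$\Omega$ into blocks.

{\bf Claim: }There is an element $p\in\Omega$ such that $\omega(B)=1$ iff $p\in B$.

(This is a dictatorship statement in the spirit of Arrow's theorem. For a single
row it is a case of the Cameron-Liebler problem solved in \cite{dss}.) Fix
$p\neq q$ in one row, and consider the sets $C$ avoiding $p$ and $q$ such that
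$C\cup\{p\}$ is a block. Put $\Delta(C)=\omega(C\cup\{p\})-\omega(C\cup\{q\})$. If
$C$ and $C'$ are disjoint, we complete $C\cup\{p\}$ and $C'\cup\{q\}$ to a partition
and exchange $p$ and $q$. This gives $\Delta(C)=\Delta(C')$. As $n\geq3$, for any
two such sets there is one disjoint from both. So $\Delta$ depends only on $(p,q)$.
Any two blocks are connected by exchanges and $\omega$ is not constant, hence
$\Delta=1$ for some pair $(p,q)$. Then $\omega=1$ on all blocks containing $p$ but
not $q$. A block $B$ avoiding $p$ is disjoint from one of these, again because
$n\geq3$, so that $\omega(B)=0$. Since every block is part of a partition, the
claim follows.

Galois conjugate points have the same image in $Y_0\an$. Hence $p=(\iota,k)$ is
fixed by the Galois group, which permutes the rows transitively. Thus $K_1=K$.

Suppose that $k>1$. Take a basis $v_1,\ldots,v_{nd}$ of $V^\ast$ consisting of
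eigenvectors, such that $\bs$ acts by $\eps_1$ on $v_{k-1}$ and by $\eps_2$ on
$v_k$. Let $y_+$ be its flag. Let $y_-$ be the flag obtained by exchanging $v_{k-1}$
and $v_k$, and $y$ the flag obtained by replacing $v_{k-1}$ by $v_{k-1}+v_k$. Then
$\mu(y_+)=c\eps_2$ and $\mu(y_-)=c\eps_1$. Choose $\tau=\chi(\pi)\in\bs(K)$ with
$|\eps_1(\tau)|>|\eps_2(\tau)|$, so that $\tau^{\pm m}y\to y_\pm$ for $m\to\infty$.
Since $y$ is fixed by the non-trivial subtorus killed by $\eps_1-\eps_2$, Lemma
\ref{mautner} gives $\tau^{\pm m}\varphi(y)\to\varphi(y_\pm)$. Decompose a vector
representing $\varphi(y)$ into eigenvectors of $\tau$. The forward limit is given by
the eigenvalue of largest absolute value, and the backward limit by the smallest.
Hence $|\eps_2(\tau)|\geq|\eps_1(\tau)|$, a contradiction.

So $k=1$. If $Y=Y_I$ with $1\notin I$, then exchanging two basis vectors $v_1$,
$v_2$ of different weights would change $\mu(y)$ without changing the point of $Y$.
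Hence $1\in I$. Finally, $c\eps_1$ is the dominant vertex of $\cp'$, which implies
$I'\subseteq\{1,\ldots,d\}$ by section 5.\qed

We can now give the complete answer.

\begin{thm}\label{main}
Let $\bg$ be almost $K$-simple and isotropic, let $Y$ be a flag variety of positive
dimension, and let $\Gamma\subseteq G$ be a closed subgroup of finite covolume.

i) There is a $\Gamma$-equivariant retraction $Y\an\to\xbar(Y)$ iff either the
adjoint group is $\underline{PGL}_D(M)$ with $\dim_DM\geq3$ and $Y=Y_I$ with
$1\in I\subseteq\{1,\ldots,d\}$, or $\bg$ has rank one and $(\ast)$ holds.

ii) There is a $\Gamma$-equivariant deformation retraction of $Y\an$ onto $\xbar(Y)$
iff the adjoint group is $\underline{PGL}_D(M)$ with $\dim_DM\geq2$ or the non-split
group of type $C_2$, and $Y$ is the Severi-Brauer variety $Y_{\{1\}}$.

Here $D$ is central over $K$. Whenever these maps exist, they can be chosen
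$G$-equivariant, and the deformation retraction can be chosen strong.
\end{thm}

{\bf Proof: }All existence statements are contained in \ref{sb}, \ref{more} and
\ref{rankone}. It remains to show that the conditions are necessary.

i) In higher rank this is Theorem \ref{higher}. In rank one, the value of $\mu(y)$
on an $N$-stable component would be a $W$-invariant vertex of $\cp$, and there is
none.

ii) We apply Lemma \ref{mautner}, whose proof works for any continuous
$\Gamma$-equivariant map to $(Y')\an$, to each stage of the homotopy. It shows that
a point $y\in(Y^\bs)\an$ is joined to its image in $\xbar(Y)$ by a path of fixed
points. So the weight of $y$ equals $\mu(y)$. By Lemma \ref{face}, all $\nu|_\bs$
for $\nu\in\La$ are vertices of $\cp$.

In higher rank we have $Y=Y_I$ as in i). If $I\neq\{1\}$, take a fixed complete
flag whose first two graded pieces have the weights $\eps_1$ and $\eps_2$. The
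weight of its image in $Y_I$ is a convex combination of the vertices $c\eps_i$ of
the simplex $\cp$ in which both $c\eps_1$ and $c\eps_2$ occur. This is a
contradiction.

In rank one, $\nu(\chi)$ takes only two values on $\La$. Each absolutely simple
factor contributes an independent non-constant summand, so that there is only one
factor. For an absolute root $a$ we have $(\nu-s_a\nu)(\chi)=\nu(a^\vee)a(\chi)$,
and all non-zero numbers of this form must have the same absolute value. Roots of
equal length are conjugate, hence the non-zero numbers $|a(\chi)|$ agree for such
roots. This excludes the types ${}^2A_2$, ${}^2A_3$, $C_3$, ${}^2D_4$ and $D_5$,
where the roots of the length of $a_0$ take both values $1$ and $2$ on $a_0^\vee$.

For type $C_2$ and $\lambda=l_1e_1+l_2e_2$ with $l_1\geq l_2\geq0$, the values are
proportional to $\pm l_1\pm l_2$. Hence $l_2=0$ and $Y=Y_{\{1\}}$. For
$\underline{PGL}_D(M)$ with $n=2$, all non-zero differences of two coordinates of
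$\lambda$ must have the same absolute value, so that $I=\{i\}$. Then $\nu(\chi)$
takes $\min\{i,2d-i\}+1$ values. Therefore $i=1$, after passing to the dual of $M$
if necessary.\qed

\end{document}
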